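\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,setspace,natbib,booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\onehalfspacing
\title{The Price of Identity Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firms rarely know which of their cookies and devices belong to the same consumer. What they have is an identity graph, which gives a match probability for each pair of records. This paper determines, for every such graph, how accurately any experiment can measure the total effect of an ad campaign. Suppose there are $n$ records, outcomes have scale $\sigma$, effects are at most $\Delta\le\sigma$, and listing the $k$ best candidates for each record misses $\mu(k)$ true matches on average. The minimax error over all designs and estimators is $\min_k\{\Delta\mu(k)+\sigma\sqrt{k/n}\}$, up to constants that depend only on the number of records per consumer. Responses may be nonlinear and may shift purchases across devices. A new design attains this rate, and is exactly unbiased when the lists contain the true matches. Consistent measurement is therefore possible even when almost every listed match is false, and even on graphs where stratified aggregation converges at most logarithmically.
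\end{abstract}

\section{Introduction}

A consumer who sees an ad on one device and buys on another leaves two records that the advertiser often cannot connect. \citet{lin2020} show that estimates from such fragmented data carry a bias that cannot be signed, even in an experiment. They compare three remedies. Identity linking is usually incomplete. Rescaling a cookie-level estimate needs strong assumptions on behavior. Stratified aggregation loses power, and needs covariates that are recorded without error. They close by calling for better solutions.

Two questions come before the choice of a remedy. Given what a firm knows about identities, how much can it learn at all? And which experiment learns that much? A firm's knowledge usually lies between a login wall and complete ignorance. Locations, IP addresses and browsing patterns say that certain records \textit{might} belong together. We call the matrix of these match probabilities the \textbf{identity graph}.

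This paper answers both questions for every identity graph. The answer depends on the graph through one curve. Give each record a list of its $k$ most likely matches, and let the \textbf{miss curve} $\mu(k)$ be the expected number of true matches left off a list. We prove that the smallest worst-case error of any design and estimator is of order
$$
\min_k\Big\{\Delta\,\mu(k)+\sigma\sqrt{k/n}\Big\}.
$$
The first term is the bias from missed matches. The second is the noise from false ones: lists of length $k$ cost a factor $k$ in sample size. The upper and lower bounds match in finite samples, with no logarithmic gap and no regularity condition on the graph.

We attain the rate with the \textbf{anchor design}. It selects a sparse random set of records and lets each one steer the treatment of its list. The design never decides which records belong to the same person. The lower bound shows that nothing is gained by trying to decide, whether before the experiment or with the help of its outcomes.

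The result changes what a firm should ask of an identity graph. Linking is normally tuned so that declared matches are correct. For measurement, what matters is that true matches appear somewhere on a list. Lists whose length is a vanishing fraction of the market are enough for consistency, provided their miss rate vanishes. This condition is also necessary.

Our paper relates to three strands of literature. The first studies fragmented identities. \citet{coey2016} correct cookie-level experiments under symmetry conditions, and \citet{shankar2024b} propose a variational estimator. The closest work is \citet{shankar2024a}. Given a superset of each unit's true neighbors, they obtain an unbiased estimator under independent assignment, using weights like those of \citet{cortez2023}. The variance bounds for these estimators grow as a power of $k$ that increases with the order of interactions. Our variance is linear in $k$ at every fixed order. We also allow lists to miss true matches, and prove optimality over all designs.

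The second strand studies interference. Without the network, one can estimate direct effects \citep{savje2021}, or total effects when baselines or several rollout stages are available \citep{yu2022,cortez2022}. \citet{li2021} correct for noise in an observed network. For known networks, \citet{kandiros2026} and \citet{karwa2026} develop minimax theories over designs and estimators. Their bounds match for particular families of graphs, but not in general. One could treat our lists as a known network and apply the design of \citet{kandiros2024}. Its variance bound is of order $k^2/n$ when lists overlap little. We obtain $k/n$ because only a few of the listed records, although unknown, actually matter.

The third strand studies inference from unlinked files. \citet{bai2005} and \citet{jiao2025} ask when dependence between two unmatched samples can be detected. \citet{ferman2026} give an unbiased estimator for experiments in which each subject has several candidate outcome records. In our problem the unknown links also determine which treatments each consumer receives.

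Section 2 gives an example. Section 3 states the main theorem and explains its two halves. Section 4 uses it to evaluate existing solutions, and Section 5 concludes. All proofs are in the appendices.

\section{An Illustrative Example}

Suppose each consumer has two devices. Let $z=1$ if a device is in the campaign and $z=-1$ if it is held out. The purchase probability on a device is $0.10+0.02z+bz'$, where $z'$ is the status of the other device. Table \ref{tab:example} shows three markets. In the first, ads only move purchases between devices. In the third, they raise purchases on both. A cookie-level test gives the same answer in all three, so no rescaling can repair it.

\begin{table}[h]
\centering
\caption{Three Markets with the Same Cookie-Level Estimate}
\label{tab:example}
\medskip
\begin{tabular}{lrccc}
\toprule
Market & $b$ & True effect & Cookie-level contrast & Anchor contrast\\
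\midrule
Substitution & $-0.02$ & 0.00 & 0.04 & 0.000\\
No spillover & $0.00$ & 0.04 & 0.04 & 0.024\\
Reinforcement & $0.02$ & 0.08 & 0.04 & 0.049\\
\bottomrule
\end{tabular}
\end{table}

Now suppose each device has a list of 100 devices that includes itself and its partner, and that listing is mutual. As a set of links, the lists are about 99\% wrong. Make each device an anchor with probability $1/200$. Each anchor flips a coin and imposes the result on its whole list. A device claimed by no anchor, or by several, flips its own coin.

Each of an anchor's two true devices is uncontested with probability $(199/200)^{99}\approx0.61$. The contrast between anchors with heads and anchors with tails is therefore $0.61$ times the true effect in every market, and we can divide by this known number.

This argument breaks down with three devices and a nonlinear response. The chance that several devices are all uncontested depends on how their lists overlap, and we do not know which devices to check. The next section removes this obstacle, and shows that the resulting precision cannot be improved.

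\section{Characterizing the Minimax Error}

\subsection{Analysis Framework}

There are $n$ records. An unobserved partition $\U$ groups them into consumers, each with at most $J\ge2$ records. Let $I(f)$ be the set of records of the consumer who owns record $f$. The researcher knows an identity graph $\Pi$. This is a symmetric $n\times n$ matrix with entries in $[0,1]$, unit diagonal, and row sums at most $J$. Exact match probabilities always have these properties.

\begin{assumption}\label{a1}
The partition $\U$ is random, and $\PP(g\in I(f))\le\Pi_{fg}$ for all $f,g$.
\end{assumption}

A \textit{design} draws an assignment $z\in\{-1,1\}^n$, together with any auxiliary random variables, independently of $\U$. The researcher then observes an outcome $Y_f$ for each record. An \textit{estimator} is any function of the outcomes and the design's draws. Both may depend on $\Pi$.

\begin{assumption}\label{a2}
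Given $\U$ and the design's draws, different consumers have independent outcomes. The joint law of a consumer's outcomes depends on the draws only through the assignments of that consumer's records.
\end{assumption}

Write $m_f(z)=\E[Y_f\mid\U,z]$ and $\sigma_f^2=\max_z\E[Y_f^2\mid\U,z]$. Fix $0<\Delta\le\sigma$.

\begin{assumption}\label{a3}
For every realization of $\U$, we have $\frac1n\sum_f\sigma_f^2\le\sigma^2$, and $|m_f(z)-m_f(z')|\le\Delta$ for all $f,z,z'$.
\end{assumption}

These assumptions put no functional form on the response. They allow activity bias, cross-device substitution and saturation. Responses may depend on $\U$, so consumers who are hard to link may respond differently from the rest. The parameter of interest is the total effect of the campaign per record,
$$
\tau=\frac1n\sum_f\big[m_f(\mathbf 1)-m_f(-\mathbf 1)\big].
$$
In the linear model of \citet{lin2020}, $n\tau$ is the ad coefficient times the total added exposure.

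A \textit{population} is a law for $\U$ and a set of outcome laws that satisfy Assumptions \ref{a1}--\ref{a3}. The minimax error is
$$
R(\Pi)=\inf_{\text{design},\ \widehat\tau}\ \sup_{\text{population}}\ \E|\widehat\tau-\tau|.
$$

\subsection{The Error Components}

For $0\le k\le n$, let $K_g$ index the $k$ largest entries in row $g$ of $\Pi$. Break ties so that $g\in K_g$ when $k\ge1$. Define
$$
\mu_g(k)=\sum_{f\notin K_g}\Pi_{fg},\qquad \mu(k)=\frac1n\sum_g\mu_g(k).
$$
With two devices per consumer and exact probabilities, $\mu(k)$ for $k\ge1$ is one minus the recall of the lists.

\begin{theorem}\label{thm}
For every $n$, $J$, $\Delta\le\sigma$ and identity graph $\Pi$,
$$
\frac{\Phi(\Pi)}{40000\,J}\ \le\ R(\Pi)\ \le\ 204\,J\,5^J\,\Phi(\Pi),
\qquad\text{where}\quad
\Phi(\Pi)=\min_{0\le k\le n}\Big\{\Delta\,\mu(k)+\sigma\sqrt{k/n}\Big\}.
$$
\end{theorem}

We have not optimized the constants. The choice $k=0$ corresponds to reporting zero without running an experiment.

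\subsubsection*{$\Delta\mu(k)$: Missed Matches}

A missed match hides a spillover of unknown sign. This component scales with the effect size, and does not shrink as data accumulate. Ad effects are typically small relative to the variation in sales \citep{lewis2015}, which favors short lists in small samples.

\subsubsection*{$\sigma\sqrt{k/n}$: False Matches}

A false match forces the design to correlate the treatment of unrelated records. This component scales with the outcome, and is the error of an ordinary experiment on $n/k$ subjects. It does not depend on whether the lists form clusters.

\medskip
Two criteria follow for a sequence of graphs with $J$, $\Delta$ and $\sigma$ fixed. Uniformly consistent estimation is possible \textit{if and only if} $\mu(k_n)\to0$ for some $k_n=o(n)$. The rate $n^{-1/2}$ is attainable \textit{if and only if} $\mu(k_n)=O(n^{-1/2})$ for some bounded $k_n$.

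\subsection{How Does the Anchor Design Work?}\label{anchor}

The design takes as input lists $L_g$ of length at most $k$, with $g\in L_g$, and with $f\in L_g$ exactly when $g\in L_f$. For Theorem \ref{thm} we use $L_g=\{f\in K_g: g\in K_f\}$. Set
$$
\lambda=\frac1{Jk},\qquad c=\frac{1-\lambda}{1+\lambda},\qquad
h(\varphi)=\frac1{2\pi(1-\lambda)}\left(\frac{1-c^2}{1-2c\cos\varphi+c^2}-\lambda\right).
$$
The first term in parentheses is the Poisson kernel $\sum_{j\in\mathbb Z}c^{|j|}e^{ij\varphi}$. Its minimum is $(1-c)/(1+c)=\lambda$. Thus $h$ is a probability density on $[0,2\pi)$, and
\begin{equation}\label{moment}
\int e^{ij\varphi}h(\varphi)\,d\varphi=\frac{c^j}{1-\lambda}\qquad\text{for every integer }j\ge1.
\end{equation}
The design has three steps.
\begin{enumerate}
\item Each record $f$ draws an anchor indicator $A_f\sim\text{Bernoulli}(\lambda)$, a uniform angle $\omega_f$, an amplitude $\rho_f$ distributed as the cosine of a uniform angle, and angles $\varphi_{fe}\sim h$ for $e\ne f$. All draws are independent.
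\item An anchor $f$ proposes to each $g\in L_f$ the mean assignment
$$
s_{fg}=c^{\,k-|L_g|}\,\rho_f\cos\Big(\omega_f+\sum_{e\in L_g\setminus\{f\}}\varphi_{fe}\Big).
$$
\item Given these draws, the $z_g$ are independent. If $f$ is the only anchor in $L_g$, then $z_g$ has mean $s_{fg}$. If $L_g$ has no anchor or several, then $z_g$ has mean zero.
\end{enumerate}
Let $T_l(x)=\sum_jt_{lj}x^j$ be the Chebyshev polynomials, and put $q_j=2\sum_{l=1}^Jt_{lj}T_l$. The estimator is a weighted sum of the anchors' outcomes:
$$
\widehat\tau=\frac1{n\lambda}\sum_fA_fw_fY_f,\qquad
w_f=2\sum_{\substack{1\le j\le J\\ j\text{ odd}}}\Big(\frac{2}{c^{k-1}}\Big)^{j}q_j(\rho_f)\cos(j\omega_f).
$$
When $J=2$, there is a simpler version without angles. Let $\rho_f=\pm1$ be a fair coin, $s_{fg}=(1-\lambda)^{k-|L_g|}\rho_f$, and $w_f=2\rho_f(1-\lambda)^{1-k}$. This is the design of Section 2.

\begin{proposition}\label{upper}
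Fix $\U$, and let $\bar\mu$ be the share of records $f$ with $I(f)\not\subseteq L_f$. Under Assumptions \ref{a2} and \ref{a3},
$$
\big|\E[\widehat\tau\mid\U]-\tau\big|\le W\Delta\bar\mu,\qquad
\sqrt{\Var(\widehat\tau\mid\U)}\le4JW\sigma\sqrt{k/n},
$$
where $W=51\cdot5^J$. For the simpler version with $J=2$, one can take $W=2\sqrt e$.
\end{proposition}

The angles solve the problem left open in Section 2. Each potential rival anchor multiplies the signal from a set of records by $1-\lambda$, however many of those records it could contest. By (\ref{moment}), its angle multiplies the signal by $1/(1-\lambda)$, and by one factor $c$ for each record it could contest. The dependence on overlap cancels. It does so for all sets at once, so we need not know which set is the consumer.\footnote{Experiments built around sampled focal units appear in \citet{saintjacques2019} and \citet{kandiros2024}, and polynomial extrapolation in \citet{cortez2022}. Distorting a signal in advance to cancel a later distortion is in the spirit of \citet{krivine1979}.}

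\subsection{Why Can No Experiment Do Better?}

\begin{proposition}\label{lower}
We have $R(\Pi)\ge\frac16\min\{\Delta,\sigma/\sqrt n\}$. Moreover, for every $1\le k\le n$,
$$
R(\Pi)\ge\frac1{12800}\min\Big\{\frac{\Delta\mu(k)}{J},\ \sigma\sqrt{k/n}\Big\}.
$$
\end{proposition}

The proof builds two random markets with opposite spillovers along uncertain links. Their baseline demand is correlated across records that have similar candidates. Whatever the assignment, reversing the spillover looks like drawing another baseline.

The difficulty is that this must hold for the whole law of the data. Matching means and variances is not enough, since a small discrepancy per record can be detected in $n$ records. We use binary purchases with a sinusoidal demand curve, which turns the spillover into an exact shift of the baseline. We then control the dependence that arises because a record cannot have two partners.\footnote{We use Le Cam's method with mixtures, as \citet{kandiros2026} do for known networks. The law of the matching is due to \citet{shearer1985}. \citet{han2024} use complex Gaussian variables to compare permutation mixtures with product laws, and that idea underlies our treatment of dependence.}

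The hard markets have at most two records per consumer, and responses that are linear in the assignment. For fixed $J$, assuming linearity therefore cannot improve the rate.

\subsection{Generalizations}

\subsubsection*{Unreliable Scores}
Proposition \ref{upper} does not use Assumption \ref{a1}. The lists can come from any vendor or model. The bias depends only on how often they miss, and the variance bound holds regardless.

\subsubsection*{Continuous Exposures}
The proof of Proposition \ref{lower} uses only $|z_g|\le1$. Theorem \ref{thm} thus remains true if the design may choose any dose in $[-1,1]$, with Assumption \ref{a3} imposed over all doses.

\section{Solution Comparison}

We now apply Theorem \ref{thm} to the three solutions in \citet{lin2020}. Throughout, $J=2$, and $\asymp$ denotes equality up to absolute constants.

\subsection{Identity Linking}

Suppose a vendor pairs some records with certainty. It knows nothing about the remaining $qn\ge4$ records, so each pair of these has score $1/(qn-1)$. Then $\mu(2)\le q$, and $\mu(k)\ge q/2$ for $k\le qn/2$. For larger $k$, the noise term is at least $\Delta q/2$. Hence
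$$
R(\Pi)\asymp\min\{\Delta,\ \Delta q+\sigma/\sqrt n\}.
$$
An unlinked share $q$ sets a floor on the error that no sample size, design or estimator removes. The floor can be lowered only by narrowing down the candidates for the unlinked records, or by restricting their behavior.

\subsection{Experiment-Based Estimator Adjustment}

Taking $q=1$ gives $R(\Pi)\asymp\Delta$. With no identity information, the best experiment improves on reporting zero by at most a constant factor. The adjustments of \citet{coey2016} and \citet{lin2020} escape this bound by assuming that the purchase device does not respond to exposure. Randomization does not deliver that assumption, and our result shows that no other design can substitute for it.

\subsection{Stratified Aggregation}

Suppose error-free covariates divide the records into $G$ strata of size $n/G\ge2$, with scores $1/(n/G-1)$ inside each stratum. Then $\mu(n/G)=0$, and $\mu(k)\ge1/2$ for $k\le n/(2G)$. Thus $R(\Pi)\asymp\min\{\Delta,\sigma/\sqrt G\}$. The loss of power from aggregation is unavoidable here.

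The conclusion changes when covariates are noisy. Let $n=2^d$ with $d\ge2$, and let there be one record for each profile of $d$ binary attributes. A consumer's two records disagree on one attribute, so $\Pi_{fg}=1/d$ when $f$ and $g$ differ in exactly one position. Other off-diagonal scores are zero.

A \textit{stratified procedure} fixes a partition of the records and assigns each stratum by an independent fair coin. Its estimator is a sum of terms, each depending only on one stratum's coin and outcomes. The Horvitz--Thompson contrast of stratum totals is an example, as is any rescaling of it.

\begin{proposition}\label{strata}
On this graph, the anchor design has worst-case error $O(\sigma\sqrt{(\log n)/n})$. Every stratified procedure has worst-case error at least $\Delta/\max\{8,\log_2n\}$.
\end{proposition}

Candidate lists overlap, and strata cannot. Here one misrecorded attribute per consumer is enough to separate the two approaches exponentially in the sample size they need.

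\medskip
\textbf{Summary.} Linking and aggregation are both ways of choosing lists. Linking takes $k$ small and accepts the misses. Aggregation requires the lists to form a partition. The anchor design works with any mutual lists, and is rate-optimal when $k$ balances the two error components.

\section{Discussion and Future Directions}

The value of an identity graph for measuring a campaign is determined, up to constants, by its miss curve. This also quantifies the advantage of a login wall. A firm that can confine every consumer's records to lists of length $k$ can match the error rate of a firm with perfect identities by using $k$ times as many records.

Several questions remain. Our constants are far apart when $J$ is large, and the exponential dependence in the upper bound may be avoidable. The lower bound concerns a researcher who has only pairwise scores, read as upper bounds. Knowledge of the joint law of the links, or an assumption that effects are unrelated to linkability, could help. Finally, we study one experimental wave. Repeated waves could reveal identities through the responses themselves, and it would be useful to know how quickly.

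\newpage
\begin{appendices}
\numberwithin{equation}{section}

\section{Proof for the Anchor Design (Proposition \ref{upper})}

We condition on $\U$ throughout. Write $\xi_f=A_fw_f/\lambda$ and $z_S=\prod_{g\in S}z_g$.

\subsection{The Weights}

The Chebyshev recursion gives $\sum_j|t_{lj}|\le(1+\sqrt2)^l$. Hence $\sum_j|q_j|\le(2+\sqrt2)(1+\sqrt2)^J$ on $[-1,1]$. Also $\log(1/c)\le2\lambda/(1-\lambda)=2/(Jk-1)$, so $c^{-(k-1)J}\le e^2$. Together,
$$
|w_f|\le2e^2\,2^J(2+\sqrt2)(1+\sqrt2)^J\le W .
$$
In the simpler version, $|w_f|=2(1-\frac1{2k})^{1-k}\le2\sqrt e$. In both cases $\E|\xi_f|\le W$ and $\E\xi_f^2\le W^2/\lambda$.

A polynomial $p$ of degree at most $J$ has the Chebyshev expansion $p=\E p(\rho_f)+2\sum_{l=1}^J\E[p(\rho_f)T_l(\rho_f)]\,T_l$. Comparing coefficients for $p(x)=x^j$ gives
\begin{equation}\label{dual}
\E[q_l(\rho_f)\rho_f^{\,j}]=\mathbf 1\{l=j\}\qquad(1\le l\le J,\ 0\le j\le J).
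\end{equation}

\subsection{Bias}

\begin{lemma}\label{exact}
We have $\E\xi_f=0$. If $S\subseteq L_f$ and $|S|\le J$, then $\E[\xi_fz_S]$ equals $2$ when $|S|$ is odd and $0$ when $|S|$ is even.
\end{lemma}

\begin{proof}
Let $j=|S|$ and $D=\bigcup_{g\in S}L_g\setminus\{f\}$. Suppose $A_f=1$, and note that $f\in L_g$ for all $g\in S$. If $D$ contains an anchor, then some $z_g$ with $g\in S$ is an independent fair coin, so $z_S$ has conditional mean zero. Otherwise its conditional mean is $\prod_{g\in S}s_{fg}$. Therefore
\begin{equation}\label{contest}
\E[\xi_fz_S]=(1-\lambda)^{|D|}\ \E\Big[w_f\prod_{g\in S}s_{fg}\Big].
\end{equation}
The product is $\rho_f^{\,j}$ times a variable independent of $\rho_f$. By (\ref{dual}), only the term of $w_f$ with index $j$ contributes. There is no such term when $j$ is even, including $j=0$.

Let $j$ be odd, and put $\Theta_g=\sum_{e\in L_g\setminus\{f\}}\varphi_{fe}$. Expanding the cosines into exponentials and averaging over $\omega_f$ gives
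$$
\E_{\omega_f}\Big[\cos(j\omega_f)\prod_{g\in S}\cos(\omega_f+\Theta_g)\Big]=2^{-j}\cos\Big(\sum_{g\in S}\Theta_g\Big).
$$
Now $\sum_{g\in S}\Theta_g=\sum_{e\in D}j_e\varphi_{fe}$, where $j_e=|\{g\in S:e\in L_g\}|\ge1$ and $\sum_ej_e=\sum_{g\in S}(|L_g|-1)$. By (\ref{moment}), the cosine has mean $(1-\lambda)^{-|D|}\prod_{g\in S}c^{|L_g|-1}$. Substituting into (\ref{contest}),
$$
\E[\xi_fz_S]=(1-\lambda)^{|D|}\cdot2\Big(\frac2{c^{k-1}}\Big)^j\cdot\prod_{g\in S}c^{\,k-|L_g|}\cdot2^{-j}(1-\lambda)^{-|D|}\prod_{g\in S}c^{|L_g|-1}=2 .
$$
In the simpler version, (\ref{contest}) vanishes for even $j$ because $\rho_f$ is symmetric. For $S=\{g\}$, it equals $(1-\lambda)^{|L_g|-1}\cdot2(1-\lambda)^{1-k}\cdot(1-\lambda)^{k-|L_g|}=2$.
\end{proof}

By Assumption \ref{a2}, we can write $m_f(z)=\sum_{S\subseteq I(f)}\beta_{fS}\,z_S$. If $I(f)\subseteq L_f$, Lemma \ref{exact} gives
$$
\E[\xi_fY_f]=2\sum_{|S|\text{ odd}}\beta_{fS}=m_f(\mathbf 1)-m_f(-\mathbf 1).
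$$
For any $f$, let $b_f$ be the midpoint of the range of $m_f$, and let $\widetilde m_f=m_f-b_f$. Then $|b_f|\le\sigma_f$ and $|\widetilde m_f|\le\Delta/2$. Since $\E\xi_f=0$, we have $|\E[\xi_fY_f]|\le W\Delta/2$. A record with $I(f)\not\subseteq L_f$ thus contributes a bias of at most $(W\Delta/2+\Delta)/n\le W\Delta/n$. This proves the bias bound.

\subsection{Variance}

Decompose
$$
n\widehat\tau=\sum_f\xi_fb_f+\sum_f\xi_f\big(Y_f-m_f(z)\big)+X,\qquad X=\sum_f\xi_f\widetilde m_f(z).
$$
The first sum has independent terms, so its variance is at most $nW^2\sigma^2/\lambda$. Given the design's draws, the second sum has mean zero and is independent across consumers. By Cauchy--Schwarz within each consumer, its variance is at most $JnW^2\sigma^2/\lambda$.

For $X$ we use the Efron--Stein inequality \citep{steele1986}. It states that $\Var X\le\frac12\sum\E(X-X')^2$, where the sum runs over independent inputs and $X'$ redraws one input. Our inputs are each record's draws in step 1, and one uniform variable per record that generates $z_g$ in step 3.

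First redraw the step 1 variables of record $e$. Nothing changes unless $e$ is an anchor before or after, which has probability at most $2\lambda$. In that case only assignments in $L_e$ can change. So only terms with $f\in\bigcup_{g\in L_e}I(g)$ can change, and there are at most $Jk=1/\lambda$ of them. Let $B$ count the anchors other than $e$ among these records. Then $|X-X'|\le(W\Delta/\lambda)(1+B)$. The count $B$ is independent of the draws of $e$, with $\E B\le1$ and $\E B^2\le2$. Hence $\E(X-X')^2\le10W^2\Delta^2/\lambda$.

Next redraw the uniform variable of record $g$. Then $|X-X'|\le(W\Delta/\lambda)B'$, where $B'$ counts the anchors in $I(g)$. Since $\E B'^2\le2J\lambda$, we get $\E(X-X')^2\le2JW^2\Delta^2/\lambda$.

Thus $\Var X\le(J+5)nW^2\Delta^2/\lambda$. Adding the three standard deviations and using $\Delta\le\sigma$,
$$
\sqrt{\Var\widehat\tau}\le W\sigma\big(1+\sqrt J+\sqrt{J+5}\big)\sqrt{Jk/n}\le4JW\sigma\sqrt{k/n}.\qquad\qed
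$$

\section{Proof for the Lower Bound (Proposition \ref{lower})}

We write TV for total variation distance and KL for Kullback--Leibler divergence. We use $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ and $\mathrm{TV}\le\frac12\sqrt{\chi^2}$. All distances are bounded conditionally on the design's draws and uniformly in them, so the bounds hold for every design.

\subsection{The Bound without Spillovers}

Let every consumer have one record. For $s=\pm1$, let $Y_f\sim N(s\theta z_f/2,\sigma^2/2)$ independently, with $\theta=\min\{\Delta,\sigma/\sqrt n\}/\sqrt2$. The assumptions hold, and $\tau=s\theta$. The two laws have $\mathrm{KL}\le n\theta^2/\sigma^2\le1/2$, so $\mathrm{TV}\le1/2$. Under one of them, $|\widehat\tau-\tau|\ge\theta$ with probability at least $1/4$. This proves $R(\Pi)\ge\frac16\min\{\Delta,\sigma/\sqrt n\}$.

Now fix $k\ge1$. Put $\nu_g=\mu_g(k)/(4J)\le1/4$ and $\nu=\mu(k)/(4J)$. If $n\nu<160$, then $\Delta\mu(k)/J<640\Delta/n\le640\min\{\Delta,\sigma/\sqrt n\}$, and the second claim follows from the first. We therefore assume $n\nu\ge160$.

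\subsection{Two Lemmas}

\begin{lemma}[\citealp{shearer1985}]\label{shearer}
Give the edges of a finite graph nonnegative weights $p$ that sum to at most $1/4$ at each vertex. There is a random matching $M$ such that, for every matching $M_0$, $\PP(M_0\subseteq M)=p^{M_0}$, the product of the weights in $M_0$.
\end{lemma}

\begin{proof}
For a vertex set $V$, let $Z(V)=\sum_{M}(-1)^{|M|}p^M$, summed over matchings inside $V$. For $v\in V$,
$$
Z(V)=Z(V-v)-\sum_{u\in V-v}p_{uv}Z(V-v-u).
$$
Induction on $|V|$ gives $Z(V)\ge Z(V-v)/2>0$. Assign to each matching $M$ the mass $p^MZ(V_M)$, where $V_M$ is the set of vertices that $M$ leaves uncovered. The total mass of the matchings that contain $M_0$ is
$$
\sum_{M_1\supseteq M_0}p^{M_1}\sum_{M_0\subseteq M\subseteq M_1}(-1)^{|M_1\setminus M|}=p^{M_0}.
$$
Taking $M_0=\emptyset$ shows that the masses sum to one.
\end{proof}

\begin{lemma}\label{gauss}
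Let $(X_g)$ be a centered, circularly symmetric complex Gaussian vector with real covariance matrix $\Gamma=(\E X_g\overline{X}_{g'})$ and operator norm $\|\Gamma\|\le1/5$. Then
$$
\E\prod_g\big|(1+X_g)e^{-X_g}\big|^2\le\exp\big(36\|\Gamma\|\tr\Gamma\big).
$$
\end{lemma}

\begin{proof}
Let $\psi(x)=2\log\max\{|1+x|,1/2\}-2\operatorname{Re}x$, and $F=\sum_g\psi(X_g)$. The product is at most $e^F$.

The function $\psi$ is Lipschitz on the plane. Its gradient has norm $2|x|/|1+x|$ where $|1+x|>1/2$, and norm $2$ where $|1+x|<1/2$. In both regions $|\nabla\psi(x)|\le4|x|$, so $|\psi(x)|\le2|x|^2$. On the disk $|x|<1/2$, $\psi$ is harmonic with $\psi(0)=0$, so its averages over centered circles vanish. Hence
$$
\E\psi(X_g)\le2\,\E\big[|X_g|^2\mathbf 1\{|X_g|\ge1/2\}\big]\le8\,\E|X_g|^4=16\Gamma_{gg}^2 .
$$
This gives $\E F\le16\|\Gamma\|\tr\Gamma$.

Write $X=\Gamma^{1/2}(N+iN')/\sqrt2$, with $(N,N')$ a standard real Gaussian vector. As a function of this vector, $F$ is Lipschitz, and $|\nabla F|^2\le8\|\Gamma\|\sum_g|X_g|^2$ almost surely. The Maurey--Pisier inequality \citep{pisier1986} states that $\E e^{F-\E F}\le\E\exp(\pi^2|\nabla F|^2/8)$ for any Lipschitz function of a standard Gaussian vector. Since $\pi^2\|\Gamma\|^2\le1/2$,
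$$
\E e^{F-\E F}\le\det\big(I-\pi^2\|\Gamma\|\Gamma\big)^{-1}\le\exp\big(2\pi^2\|\Gamma\|\tr\Gamma\big).
$$
Finally, $16+2\pi^2<36$.
\end{proof}

\subsection{The Two Markets}

\textit{Identities.} For each $g$,
$$
\sum_{f\ne g}\min\{\Pi_{fg},\mu_g(k)/k\}\ge\mu_g(k).
$$
Indeed, if some entry outside $K_g$ is at least $\mu_g(k)/k$, then so are the $k-1$ entries in $K_g\setminus\{g\}$. Otherwise the entries outside $K_g$ contribute in full. We can thus choose $0\le H_{fg}\le\min\{\Pi_{fg},\mu_g(k)/k\}$ for $f\ne g$, with $\sum_{f\ne g}H_{fg}=\mu_g(k)$.

Averaging over random splits shows that the records can be divided into two sets $\mathcal F$ and $\mathcal G$ with $\sum_{f\in\mathcal F,g\in\mathcal G}H_{fg}\ge n\mu(k)/4$. From now on, $f$ ranges over $\mathcal F$ and $g$ over $\mathcal G$. Put $p_{fg}=H_{fg}/(4J)$, $r_f=\sum_gp_{fg}$ and $\Lambda=\sum_fr_f$. Then
\begin{equation}\label{pbounds}
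p_{fg}\le\frac{\nu_g}{k},\qquad\sum_fp_{fg}\le\nu_g\le\frac14,\qquad r_f\le\frac14,\qquad\frac{n\nu}4\le\Lambda\le n\nu .
\end{equation}
Draw $M$ from Lemma \ref{shearer}. The consumers are the pairs in $M$ and the unmatched records. Assumption \ref{a1} holds because $p_{fg}\le\Pi_{fg}$.

\textit{Outcomes.} Set
$$
\theta=\min\Big\{\frac\Delta2,\ \frac{\sigma\sqrt{k/n}}{200\,\nu}\Big\},\qquad
\delta=\frac{\theta\nu}{\sigma}\sqrt{\frac nk}\le\frac1{200},\qquad
B_f^2=\frac{\sigma^2(\nu+r_f)}{2\nu},\qquad
\kappa_f=\frac\theta{B_f}.
$$
Since $\theta\le\sigma/2$, we have $\kappa_f^2\le1/2$. Let $x_f=z_g$ if $M$ matches $f$ to $g$, and $x_f=0$ if $f$ is unmatched. Fix a sign $s=\pm1$ and real numbers $a=(a_f)$. Let $Y_g=0$ and $Y_f=B_f\eta_f$, where the $\eta_f\in\{-1,1\}$ are conditionally independent with means
$$
\tfrac12\big(\sin a_f+s\kappa_fx_f\cos a_f\big).
$$
We have $\sum_fB_f^2\le n\sigma^2$ by (\ref{pbounds}), and the range of $m_f$ has length at most $\theta$. So each $(s,a)$ defines a population, in which
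\begin{equation}\label{tau}
\tau=\frac{s\theta}n\sum_{f\text{ matched}}\cos a_f .
\end{equation}

Fix $z$. Let $P_{s,a}$ be the law of $\eta$ after averaging over $M$. Put $u_f=\E x_f=\sum_gp_{fg}z_g$ and $t_f=\kappa_fu_f$. Let $Q_{s,a}$ be the law under which the $\eta_f$ are independent with means
\begin{equation}\label{phase}
\ell_f=\tfrac12(\sin a_f+st_f\cos a_f)=\tfrac12\sqrt{1+t_f^2}\,\sin\big(a_f+s\arctan t_f\big).
\end{equation}

\subsection{Removing the Dependence between Links}

We show that $\mathrm{TV}(P_{s,a},Q_{s,a})\le0.005$ for all $s$, $a$ and $z$. The likelihood ratio is
$$
\frac{dP_{s,a}}{dQ_{s,a}}=\E_M\prod_f\Big(1+\frac{s\kappa_f\cos a_f}2\,(x_f-u_f)\,\frac{\eta_f}{1+\eta_f\ell_f}\Big).
$$
Under $Q_{s,a}$, the variables $\eta_f/(1+\eta_f\ell_f)$ are independent, with mean zero and variance $1/(1-\ell_f^2)\le2$. Expanding the product gives
\begin{equation}\label{chi}
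1+\chi^2(P_{s,a}\,\|\,Q_{s,a})\le\sum_{S\subseteq\mathcal F}d_S^2\prod_{f\in S}\kappa_f^2,\qquad d_S=\E_M\prod_{f\in S}(x_f-u_f).
\end{equation}

Introduce variables $\zeta_f$, and let $X_g=z_g\sum_fp_{fg}\zeta_f$. Write $\equiv$ for equality of power series after deleting all monomials divisible by some $\zeta_f^2$. By Lemma \ref{shearer},
$$
\E_M\prod_f(1+\zeta_fx_f)=\sum_{M_0}\ \prod_{(f,g)\in M_0}p_{fg}z_g\zeta_f\equiv\prod_g(1+X_g),
$$
where the sum is over matchings. Also $1+\zeta_f(x_f-u_f)\equiv(1+\zeta_fx_f)e^{-\zeta_fu_f}$, and $\sum_f\zeta_fu_f=\sum_gX_g$. Hence $d_S$ is the coefficient of $\prod_{f\in S}\zeta_f$ in the entire function
$$
\Psi(\zeta)=\prod_g(1+X_g)e^{-X_g}.
$$
Take the $\zeta_f$ to be independent circular complex Gaussians with $\E|\zeta_f|^2=\kappa_f^2$. Distinct monomials are orthogonal after averaging over phases. So the sum in (\ref{chi}) is at most $\E|\Psi(\zeta)|^2$.

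The covariance of $(X_g)$ is $\Gamma_{gg'}=z_gz_{g'}\sum_f\kappa_f^2p_{fg}p_{fg'}$. The definition of $\kappa_f$ gives $\kappa_f^2\le2\theta^2/\sigma^2$ and $\kappa_f^2r_f\le2\theta^2\nu/\sigma^2$. Bounding the norm by the largest absolute row sum, and using (\ref{pbounds}),
$$
\|\Gamma\|\le\max_g\sum_f\kappa_f^2r_fp_{fg}\le\frac{\theta^2\nu}{2\sigma^2}\le\frac1{32},\qquad
\tr\Gamma\le\frac{2\theta^2}{\sigma^2}\cdot\frac{\Lambda}{4k}\le\frac{\theta^2n\nu}{2\sigma^2k}.
$$
Thus $\|\Gamma\|\tr\Gamma\le\theta^2\delta^2/(4\sigma^2)\le\delta^2/16$. Lemma \ref{gauss} gives $\chi^2\le e^{9\delta^2/4}-1\le10^{-4}$, which proves the claim.

\subsection{Hiding the Spillover in the Baseline}

Define vectors $v_f$ and $y$, indexed by the $g\in\mathcal G$ with $\nu_g>0$, by
$$
(v_f)_g=\frac{p_{fg}\sqrt k}{\sqrt{\nu_g(\nu+r_f)}},\qquad y_g=\frac{\theta z_g\sqrt{2\nu\nu_g}}{\sigma\sqrt k}.
$$
Then $t_f=\langle v_f,y\rangle$. By (\ref{pbounds}), $\|v_f\|^2\le r_f/(\nu+r_f)\le1$. Also $\|y\|^2\le2\delta^2$.

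Let $N_1,N_3,\dots$ be independent tensors of orders $1,3,\dots$ with independent standard normal entries, independent of $M$. Draw the baseline as
$$
a_f=\frac1{10}\sum_{j\text{ odd}}\frac1j\,\langle v_f^{\otimes j},N_j\rangle .
$$
This prior does not depend on $z$ or $s$, and $\E a_f^2\le\pi^2/800<1/80$. Let $P_s$ and $Q_s$ be the averages of $P_{s,a}$ and $Q_{s,a}$ over $a$.

The power series of the arctangent gives
$$
\arctan t_f=\sum_{j\text{ odd}}\frac{(-1)^{(j-1)/2}}j\,\langle v_f^{\otimes j},y^{\otimes j}\rangle .
$$
Adding $10s(-1)^{(j-1)/2}y^{\otimes j}$ to each $N_j$ therefore adds $s\arctan t_f$ to every $a_f$. The amplitude in (\ref{phase}) does not depend on $s$. So $Q_+$ and $Q_-$ arise by passing two shifts of $(N_j)$ through the same random map. By the data-processing inequality,
$$
\mathrm{KL}(Q_+\,\|\,Q_-)\le200\sum_{j\text{ odd}}\|y\|^{2j}\le0.011 .
$$
Hence $\mathrm{TV}(Q_+,Q_-)\le0.08$. With the previous subsection, $\mathrm{TV}(P_+,P_-)\le0.1$.

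\subsection{Separating the Effects}

The size $|M|$ has mean $\Lambda\ge40$. Edge indicators have nonpositive covariances, so its variance is at most $\Lambda$. Chebyshev's inequality gives $\PP(|M|<\Lambda/2)\le1/10$.

The sum of $a_f^2/2$ over matched $f$ has mean at most $\Lambda/160$. It exceeds $\Lambda/4$ with probability at most $1/40$. Since $\cos a_f\ge1-a_f^2/2$, equation (\ref{tau}) shows that with probability at least $7/8$,
$$
s\tau\ge\frac{\theta\Lambda}{4n}\ge\frac{\theta\nu}{16}.
$$
Because $\mathrm{TV}(P_+,P_-)\le0.1$, any estimator has $s\widehat\tau\le0$ with probability at least $0.45$ for one of the two signs. For that sign, $|\widehat\tau-\tau|\ge\theta\nu/16$ with probability at least $0.45-1/8>1/4$. This probability is an average over $a$, so the bound holds for some fixed $a$. We conclude that
$$
R(\Pi)\ge\frac{\theta\nu}{64}=\min\Big\{\frac{\Delta\mu(k)}{512J},\ \frac{\sigma\sqrt{k/n}}{12800}\Big\}.\qquad\qed
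$$

\section{Proof for the Minimax Error (Theorem \ref{thm})}

\textit{Upper bound.} For $k\ge1$, use the lists $L_g=\{f\in K_g:g\in K_f\}$. By Assumption \ref{a1} and the symmetry of $\Pi$,
$$
\E\bar\mu\le\frac1n\sum_f\sum_{g\notin L_f}\Pi_{fg}\le2\mu(k).
$$
Proposition \ref{upper} then gives $\E|\widehat\tau-\tau|\le4JW\{\Delta\mu(k)+\sigma\sqrt{k/n}\}$. For $k=0$, the estimator $\widehat\tau=0$ has error at most $\Delta\le\Delta\mu(0)$.

\textit{Lower bound.} Let $k^*$ be the smallest $k\ge1$ with $\Delta\mu(k)\le\sigma\sqrt{k/n}$. It exists because $\mu(n)=0$, and $\Phi(\Pi)\le2\sigma\sqrt{k^*/n}$.

If $k^*\ge2$, apply Proposition \ref{lower} with $k=k^*-1$:
$$
R(\Pi)\ge\frac{\sigma\sqrt{(k^*-1)/n}}{12800J}\ge\frac{\Phi(\Pi)}{2\sqrt2\cdot12800J}\ge\frac{\Phi(\Pi)}{40000J}.
$$
If $k^*=1$, then $\mu(0)\le J$ gives $\Phi(\Pi)\le\min\{J\Delta,2\sigma/\sqrt n\}\le J\min\{\Delta,\sigma/\sqrt n\}\le6JR(\Pi)$. \qed

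\section{Proof for Stratified Aggregation (Proposition \ref{strata})}

The first claim follows from Proposition \ref{upper} with $k=d+1$, since these lists miss no matches. For the second, we distinguish two cases.

Suppose some stratum $B$ has more than $n/2$ records. Let all consumers have one record, and let outcomes outside $B$ be zero. Compare the population with $Y_f=\Delta z_f/2$ on $B$ to the one with $Y_f=\Delta/2$ on $B$. Their effects differ by more than $\Delta/2$. Their data coincide when $B$ is treated, which has probability $1/2$. One of them therefore has error at least $\Delta/8$.

Now suppose every stratum has at most $n/2$ records. A set $B$ of vertices of the hypercube spans at most $\frac12|B|\log_2|B|$ edges \citep{harper1964}. So at least a share $1/d$ of the $nd/2$ edges join different strata. Choose one attribute uniformly at random, and pair the records that differ only in that attribute. This satisfies Assumption \ref{a1}.

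Let $Y_f=s\Delta z_{f'}/2$ if the partner $f'$ of $f$ lies in another stratum, and $Y_f=0$ otherwise. Then $s\,\E\tau\ge\Delta/d$. For any one stratum, changing $s$ has the same effect on its outcomes as reversing the coins of all other strata. The joint law of its coin and outcomes thus does not depend on $s$, and neither does $\E\widehat\tau$. For one of the two signs, $\E|\widehat\tau-\tau|\ge|\E\widehat\tau-\E\tau|\ge\Delta/d$. \qed

\end{appendices}
\end{document}
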